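\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}

\begin{document}

\begin{center}{\Large \bf Entropy from Gravitation: No Interaction Screens the Background}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask whether a gravitational background can bring every enclosed system to equilibrium. For any number of particles in a star-shaped vessel, with an essentially arbitrary potential, we prove that the only observables which escape the quadrupole coupling to gravitational waves are combinations of permutations and reflections. It follows that, in the weak-coupling master equation, thermal gravitons drive every state to the Gibbs state of its symmetry sector. No ergodicity or genericity assumption is made. We also bound the rate of this process, independently of the potential, and find it far below the estimate on which the proposal was originally based.
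\end{abstract}

Statistical physics gives equal weights to the microstates of an enclosed system that have the same energy. A weakly coupled bath can justify this rule, but only if it reaches every state. An observable that escapes the coupling keeps a permanent record of the preparation. Ben-Jacob, Hermon and Shnirman \cite{BHS} proposed that gravitation is a bath from which nothing escapes, because it cannot be screened; a related picture is due to Kay \cite{Kay}. The argument of \cite{BHS} is qualitative. Its authors also noted that the induced transitions might form a tree on which the system fails to be ergodic.

This paper has two aims. The first is to turn the proposal into a theorem, for the coupling of matter to long gravitational waves. We determine all the observables that escape this coupling, whatever the forces between the particles, and deduce the approach to equilibrium. The second is to bound how fast the background can act.

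Master equations for matter in a graviton bath are by now well developed \cite{Master}. Their long-time behaviour has been studied in special models. Toro\v{s}, Mazumdar and Bose \cite{TMB} solved the harmonic oscillator in the graviton vacuum, and found a superposition that never decoheres. Angeli, Gundhi and Bassi \cite{AGB} obtained relaxation of the mean energy of two harmonically bound masses, for nearly thermal states.

In the general theory of open systems, Spohn and Frigerio \cite{SF} reduced relaxation to a condition on the operators that commute with the coupling. Theorems on return to equilibrium take a condition of this kind as a hypothesis \cite{RTE}. The connectivity of the transitions is known for generic potentials and couplings \cite{MS}, which does not decide any given system. Becker, Rouz\'e and Salzmann \cite{BRS} prove convergence for trapped Coulomb models, using separate jump operators for each coordinate of each particle. Gravitation offers only five collective operators, however many particles there are. We show that these five always suffice. To our knowledge this was not known for interacting particles.

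We set $\hbar=1$. The vessel is $\Omega=\{x\in\mathbb R^3: r(x)<1\}$, where $r$ is continuous, positively homogeneous of degree one, and positive for $x\neq0$. Every bounded open convex set containing the origin has this form. There are $N\geq1$ particles, with masses $m_a>0$ and configuration $X=(x_1,\dots,x_N)\in D=\Omega^N$. We give $D$ the metric $\sum_a m_a|dx_a|^2$, to which $\nabla$ and $\Delta$ refer. The Hamiltonian on $L^2(D)$ is
\begin{equation}
H=-\tfrac12\Delta+V(X),
\end{equation}
with Dirichlet conditions at the fixed walls. We make two assumptions on the real measurable potential $V$.
\begin{enumerate}
\item $V$ is locally bounded on $D\setminus Z$, where $Z$ is a finite union of affine subspaces of codimension at least two.
\item Its negative part has form bound less than one relative to $-\frac12\Delta$.
\end{enumerate}
This allows Coulomb forces of both signs, Lennard-Jones forces, external fields, disorder and many-body forces.

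The operator $H$ is defined by its quadratic form $h$, on the functions $\psi\in H^1_0(D)$ with $\int V_+|\psi|^2<\infty$. This domain is preserved by multiplication by bounded functions with bounded gradient. Comparison with the Dirichlet Laplacian shows that the spectrum is discrete and that $\tr e^{-\beta H}<\infty$ for all $\beta>0$. We write $P_E$ for the eigenprojections, with $P_E=0$ off the spectrum.

For a real symmetric $3\times3$ matrix $q$, let
\begin{equation}
Q_q=\sum_a m_a\,x_a\cdot q\,x_a ,\qquad
Q_q(\omega)=\sum_E P_{E-\omega}\,Q_q\,P_E .
\end{equation}
Thus $Q_q(\omega)$ lowers the energy by $\omega$, and $Q_q(\omega)^*=Q_q(-\omega)$. A long gravitational wave adds to $H$ the tidal term $Q_q$, with the traceless matrix $q_{ij}=\frac12c^2R_{0i0j}$. We fix an orthonormal basis $q_1,\dots,q_5$ of the traceless symmetric matrices, and write $Q_\alpha=Q_{q_\alpha}$.

Some observables escape this coupling for an obvious reason. Let $K_0$ be the finite group generated by the permutations of particles of equal mass and, if $\Omega=-\Omega$, by the individual reflections $x_a\mapsto-x_a$. Let $K$ be the subgroup that leaves $V$ invariant almost everywhere. Let $\cK$ be the finite-dimensional algebra spanned by the operators $\psi\mapsto\psi\circ k$, $k\in K$. Its elements commute with $H$ and with every $Q_q$. Our main result is that there is nothing else.

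\medskip\noindent{\bf Theorem 1.} {\it A bounded operator commutes with $Q_\alpha(\omega)$ for all $\alpha$ and all $\omega\neq0$ if and only if it belongs to $\cK$.}\medskip

The value $\omega=0$ is excluded because the graviton bath has no weight there. In particular, $\cK$ is the full commutant of $H,Q_1,\dots,Q_5$. It is therefore exactly the set of observables conserved under every history of the tidal field, weak or strong.

The proof has four steps. A sum rule first recovers all quadratic functions of position. The wave equation then produces distance functions from them. These distances feel the walls, and the walls single out one particle at a time. Finally, the kinetic energy forces what remains to be a symmetry.

We begin with a reduction. The commutant in Theorem 1 is weakly closed and invariant under the time evolution generated by $H$. With any $B$, it therefore contains the components $\sum_EP_{E+\nu}BP_E$, which are weak limits of time averages of $e^{-i\nu t}e^{iHt}Be^{-iHt}$. These components determine $B$. So it suffices to take $B$ in the commutant with
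\begin{equation}\label{eig}
BP_E=P_{E+\nu}B\qquad\text{for all }E,
\end{equation}
and to show that $B\in\cK$ if $\nu=0$, and $B=0$ otherwise.

Let $\cA$ be the set of bounded measurable functions on $D$ which, as multiplication operators, commute with both $B$ and $B^*$. This is a von Neumann algebra. It contains the bounded Borel functions of any countable family of its elements.

\medskip\noindent{\it First step: $Q_q\in\cA$ for every symmetric $q$.}
For smooth real $f$ with $f$ and $\nabla f$ bounded, the product rule gives
\[
2h(f\phi,f\psi)-h(f^2\phi,\psi)-h(\phi,f^2\psi)=\langle\phi,|\nabla f|^2\psi\rangle .
\]
Take $f=Q_q$, for which $|\nabla f|^2=4Q_{q^2}$. Let $\psi$ and $\phi$ be eigenvectors with energies $E$ and $E-\mu$, and expand $f\psi$ and $f\phi$ in eigenvectors. The expansion converges absolutely, since both lie in the form domain. On every eigenspace we obtain the sum rule
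\begin{equation}\label{sum}
4\,Q_{q^2}(\mu)=\sum_\omega(\mu-2\omega)\,Q_q(\mu-\omega)\,Q_q(\omega).
\end{equation}

Let $q$ be traceless. For $\mu=0$ the term $\omega=0$ drops out. Since $B$ maps eigenspaces into eigenspaces, it commutes with $Q_{q^2}(0)$. The squares of traceless matrices include $1-nn^{T}$ for every unit vector $n$, so they span all symmetric matrices. Hence $B$ commutes with $Q_q(0)$ for every symmetric $q$.

For traceless $q$, we now know that $B$ commutes with every factor on the right of (\ref{sum}), for every $\mu$. It therefore commutes with all the $Q_{q^2}(\mu)$, and so with $Q_{q^2}$. Linearity, and the same argument for $B^*$, complete the step.

\medskip\noindent{\it Second step: $\cA$ is closed under taking distances.}
Let $d_\Omega(x,y)$ be the infimum of the Euclidean lengths of paths from $x$ to $y$ within $\Omega$. The corresponding path distance in $D$ is
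\begin{equation}\label{dist}
d(X,Y)^2=\sum_a m_a\,d_\Omega(x_a,y_a)^2 .
\end{equation}
It is bounded, since $\Omega$ is star-shaped. It is unchanged if paths are required to avoid $Z$, since a generic polygon misses a subspace of codimension two. For a nonempty open set $O\subset D$, put $O^s=\{X:d(X,O)<s\}$. We claim that for $s>0$, and any constant $\kappa$ with $H+\kappa\geq0$,
\begin{equation}\label{reach}
\overline{\operatorname{span}}\,\bigl\{\cos\bigl(t\sqrt{2(H+\kappa)}\bigr)\psi:\ \psi\in L^2(O),\ |t|<s\bigr\}=L^2(O^s).
\end{equation}
This is the basic identity of Belishev's boundary control method, from which we also take the idea of placing distance functions in an operator algebra \cite{Belishev}. We verify it under our assumptions.

If $\varphi$ is real and bounded with $|\nabla\varphi|\leq1$, then
\[
\operatorname{Re}h(e^{\lambda\varphi}\psi,e^{-\lambda\varphi}\psi)\geq h(\psi,\psi)-\tfrac12\lambda^2\|\psi\|^2 .
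\]
Hence $\|e^{\lambda\varphi}e^{-2t(H+\kappa)}e^{-\lambda\varphi}\|\leq e^{\lambda^2t}$. Take for $\varphi$ the distance to an open set and optimize over $\lambda$. The part of $e^{-2t(H+\kappa)}$ connecting two open sets at distance $\ell$ then has norm at most $e^{-\ell^2/4t}$. For a nonnegative self-adjoint operator, this Davies--Gaffney bound is equivalent to propagation of waves with speed at most one \cite[Theorem 3.4]{CS}. So the left side of (\ref{reach}) is contained in the right side.

For the converse we use Tataru's theorem \cite{Tataru}. Let $D'$ be a connected open subset of Euclidean space, and let $u\in H^1_{\rm loc}((-s,s)\times D')$ solve the wave equation with a locally bounded, time-independent potential. The theorem says that if $u$ vanishes on $(-s,s)\times O'$, with $O'\subset D'$ open, then it vanishes wherever $|t|+d_{D'}(X,O')<s$. Here $d_{D'}$ is the path distance in $D'$.

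Suppose $\phi$ is orthogonal to the left side of (\ref{reach}). Then $u(t)=\cos(t\sqrt{2(H+\kappa)})\phi$ vanishes on $(-s,s)\times O$. Smooth $u$ in time over an interval $(-\delta,\delta)$. The result is a smooth function of $t$ with values in the domain of $H$, so the theorem applies on $D'=D\setminus Z$, with $s-\delta$ in place of $s$. Letting $\delta\to0$ gives $\phi=0$ on $O^s$. This proves (\ref{reach}).

Now suppose that the indicator $1_O$ lies in $\cA$, and take $\kappa$ large. By (\ref{eig}),
\[
B\cos\bigl(t\sqrt{2(H+\kappa)}\bigr)=\cos\bigl(t\sqrt{2(H+\kappa-\nu)}\bigr)B .
\]
The right side of (\ref{reach}) does not depend on $\kappa$. Since $B$ preserves $L^2(O)$, it preserves $L^2(O^s)$, and so does $B^*$. Thus $1_{O^s}\in\cA$ for all $s$, and $d(\cdot,O)\in\cA$.

For a real continuous $F\in\cA$, it follows that the Hopf--Lax transform
\[
F^\sharp(X)=\inf_{Y\in D}\bigl[F(Y)+d(X,Y)^2\bigr]=\inf_{\lambda}\bigl[\lambda+d(X,\{F<\lambda\})^2\bigr]
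\]
lies in $\cA$. The last infimum runs over the rational $\lambda$ for which the set is nonempty. The function $F^\sharp$ is again bounded and continuous.

At this point the equivalence principle enters. For a function $f$ on $\Omega$, write $M_f(X)=\sum_am_af(x_a)$. The masses in the coupling are the same as those in (\ref{dist}), so the infimum separates:
\begin{equation}
(M_f)^\sharp=M_{f^\sharp},\qquad f^\sharp(x)=\inf_{y\in\Omega}\bigl[f(y)+d_\Omega(x,y)^2\bigr].
\end{equation}
Let $\cF$ be the space of bounded continuous real functions $f$ on $\Omega$ with $M_f\in\cA$. We have shown that $\cF$ is a linear space which contains the quadratic forms and is closed under $f\mapsto f^\sharp$. These three properties involve neither $N$ nor $V$.

\medskip\noindent{\it Third step: $\cA$ contains every bounded $K_0$-invariant function.}
Let $A$ be a positive definite symmetric matrix, and let $f\in\cF$ be nonnegative. Add $y\cdot(A^{-1}-1)y$ to $f$, apply $\sharp$, and subtract $x\cdot(1-A)x$. Completing the square shows that $\cF$ contains
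\begin{equation}
(\Theta_Af)(x)=\inf_{y\in\Omega}\Bigl[f(y)+(y-Ax)\cdot A^{-1}(y-Ax)+\bigl(d_\Omega(x,y)^2-|x-y|^2\bigr)\Bigr].
\end{equation}
All three terms are nonnegative. Therefore $\Theta_Af\geq0$, and the following hold.
\begin{enumerate}
\item[(i)] If the segment $[x,Ax]$ lies in $\Omega$ and $f(Ax)=0$, then $\Theta_Af(x)=0$.
\item[(ii)] If $Ax\notin\overline\Omega$, or if $Ax\in\Omega$ and $f(Ax)>0$, then $\Theta_Af(x)>0$.
\end{enumerate}
For (i), take $y=Ax$. For (ii), the sum of the first two terms is bounded away from zero.

Choose a unit vector $e$, a positive definite matrix $W$ and numbers $s,\epsilon>0$. Set
\[
A_1=\epsilon W,\qquad A_2=1+(s/\epsilon)\,ee^{T},\qquad g=\Theta_{A_1}\Theta_{A_2}0\in\cF .
\]
With $n=We$ we have $A_2A_1x=\epsilon Wx+s(n\cdot x)e$. Any $n$ with $n\cdot e>0$ can be obtained, by taking $W=nn^T/(n\cdot e)+1-ee^T$.

Put $v(x)=r((n\cdot x)e)$. As $\epsilon\to0$, the segment $[x,A_1x]$ tends to $[x,0]$, which lies in $\Omega$. The segment $[A_1x,A_2A_1x]$ tends to $[0,s(n\cdot x)e]$. Applying (i) twice, or (ii) twice, we find for each fixed $x\in\Omega$ and all small $\epsilon$ that
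\begin{equation}\label{test}
g(x)=0\quad\text{if }s\,v(x)<1,\qquad g(x)>0\quad\text{if }s\,v(x)>1 .
\end{equation}

Let $\Sigma$ be a nonempty finite subset of $\Omega\setminus\{0\}$. Suppose first that $\Omega\neq-\Omega$. The continuous function $r(e)/r(-e)$ on the sphere takes a value different from one, and also its reciprocal, so it takes infinitely many values. Choose $e$ so that it differs from every ratio $|x'|/|x|$ with $x,x'\in\Sigma$. For $x\neq x'$, an equality $v(x)=v(x')$ requires $n$ to be orthogonal to one of the vectors
\[
x-x',\qquad r(e)x+r(-e)x',\qquad r(-e)x+r(e)x',
\]
none of which is zero. Thus, for $n$ outside finitely many planes, $v$ is positive and injective on $\Sigma$. Choose $s$ so that $sv>1$ at the largest value and $sv<1$ at the others. By (\ref{test}), $g$ is then nonzero at exactly one point of $\Sigma$.

If $\Omega=-\Omega$, then $g$ is even and $v(x)=r(e)|n\cdot x|$. For $n$ outside finitely many planes, $v$ is positive on $\Sigma$ and distinguishes its points up to sign. The same choice of $s$ makes $g$ nonzero on exactly one class $\pm x$ of $\Sigma$.

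The strict inequalities used here survive small changes of $e$, $W$ and $s$. Hence one countable family $g_1,g_2,\dots$ serves for all $\Sigma$.

Let $D_0\subset D$ be the set where $x_a\neq0$ and $x_a\neq\pm x_b$ for all $a\neq b$. It is open, has full measure, and $K_0$ acts freely on it. Suppose that $X,X'\in D_0$ satisfy $M_{g_j}(X)=M_{g_j}(X')$ for all $j$. Then the signed measure $\sum_am_a(\delta_{x_a}-\delta_{x'_a})$ annihilates every $g_j$; in the symmetric case we regard it as a measure on $\Omega/\pm$. Taking $\Sigma$ to be its support shows that it must vanish. Hence $X'=kX$ for some $k\in K_0$.

So the fibres of the continuous map $\Phi=(M_{g_j})_j$ on $D_0$ are exactly the orbits of $K_0$. For a compact invariant set $C\subset D_0$, the set $\Phi(C)$ is compact, and $1_C=1_{\Phi(C)}\circ\Phi$ on $D_0$. Thus $1_C\in\cA$. Every invariant measurable set is a countable union of such sets, up to a null set. This completes the step.

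\medskip\noindent{\it Fourth step: $B$ is a combination of symmetries.}
A measurable fundamental domain $D_1$ for $K_0$ identifies $L^2(D)$ with $L^2(D_1)\otimes\mathbb C^{|K_0|}$. By the third step $B$ commutes with $L^\infty(D_1)\otimes1$, so it is multiplication by a matrix. That is,
\[
(B\psi)(X)=\sum_{k\in K_0}b_k(X)\,\psi(kX),
\]
with bounded measurable $b_k$. By (\ref{eig}), $B$ preserves the domain of $H$ and $HB=B(H+\nu)$.

Let $D_2$ be $D_0$ with the images of $Z$ under $K_0$ removed. It is connected, since only finitely many subspaces of codimension at least two have been removed from $D$. Take a ball $O\subset D_2$ whose images under $K_0$ are disjoint. Take $\psi\in C_c^\infty(kO)$ and put $\phi=\psi\circ k$. On $O$ we have $B\psi=b_k\phi$, so $b_k\in H^2_{\rm loc}(O)$ by elliptic regularity. The equation $HB\psi=B(H+\nu)\psi$ reads
\[
-\nabla b_k\cdot\nabla\phi-\tfrac12(\Delta b_k)\phi+b_k\,(V-V\circ k-\nu)\,\phi=0 .
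\]
Choosing $\phi$ locally constant, and then locally linear, gives $\nabla b_k=0$ and $b_k(V-V\circ k-\nu)=0$. So each $b_k$ is a constant on $D_2$.

If $b_k\neq0$, then $V-V\circ k=\nu$ almost everywhere. Summing over the powers of $k$, which has finite order, gives $\nu=0$. Hence $k\in K$. This proves Theorem 1. \hfill$\Box$\medskip

We turn to the dynamics. For an isotropic thermal background with inverse temperature $\beta=1/k_BT$, $0<T<\infty$, we take as our model the standard weak-coupling equation \cite{Davies},
\begin{equation}\label{master}
\dot\rho=-i[H+\Lambda,\rho]+\sum_{\alpha,\,\omega\neq0}\gamma(\omega)\Bigl(Q_\alpha(\omega)\rho\,Q_\alpha(\omega)^*-\tfrac12\{Q_\alpha(\omega)^*Q_\alpha(\omega),\rho\}\Bigr).
\end{equation}
The rates are those of the quadrupole formula \cite{Weinberg}, with the thermal factors for emission and absorption:
\begin{equation}
\gamma(\omega)=\frac{2G}{5c^5}\,\frac{\omega^5\chi(\omega)}{1-e^{-\beta\omega}} .
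\end{equation}
Here $\chi$ is any even form factor, with $0<\chi\leq1$, that keeps $\gamma$ bounded. The level shift $\Lambda$ is any bounded self-adjoint operator commuting with $H$ and $\cK$.

Since $\sum_\omega Q_\alpha(\omega)^*Q_\alpha(\omega)=\sum_EP_EQ_\alpha^2P_E$, the total rate
\[
R=\sum_{\alpha,\,\omega\neq0}\gamma(\omega)\,Q_\alpha(\omega)^*Q_\alpha(\omega)
\]
is a bounded operator. So (\ref{master}) defines a completely positive, trace-preserving evolution $\rho\mapsto\rho_t$. Let $\sigma=e^{-\beta H}/\tr e^{-\beta H}$.

\medskip\noindent{\bf Theorem 2.} {\it For every initial density matrix $\rho$, the state $\rho_t$ converges in trace norm to $b\sigma$. Here $b$ is the unique element of $\cK$ such that $\tr(b\sigma a)=\tr(\rho a)$ for all $a\in\cK$. If $\rho$ is supported on finitely many levels, the mean energy $U$ and the von Neumann entropy $S$ converge to their values in $b\sigma$, and $U-TS$ never increases.}\medskip

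The passage from Theorem 1 to this statement follows the method of \cite{SF}. We give it in full because the space is infinite-dimensional.

The form $\tr(\sigma a^*a')$ is an inner product on the bounded operators. Hence $b$ exists and is unique, and there is an orthogonal projection $\Pi$ onto $\cK$. We have $Q_\alpha(\omega)\sigma=e^{-\beta\omega}\sigma Q_\alpha(\omega)$ and $\gamma(-\omega)=e^{-\beta\omega}\gamma(\omega)$. It follows that $\sigma$ is stationary, and so is $a\sigma$ for every $a\in\cK$.

The free evolution commutes with the rest of (\ref{master}) and fixes $b\sigma$, so we may drop it. Let $\cD$ be the remaining bounded generator in the Heisenberg picture. For bounded $A$ put $A_t=e^{t\cD}A$, so that $\|A_t\|\leq\|A\|$. Expanding $\cD(A_t^*A_t)$ and using stationarity gives
\[
\frac{d}{dt}\tr(\sigma A_t^*A_t)=-\sum_{\alpha,\,\omega\neq0}\gamma(\omega)\,\tr\bigl(\sigma\,[Q_\alpha(\omega),A_t]^*[Q_\alpha(\omega),A_t]\bigr).
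\]
Each term in the sum is nonnegative, integrable over $t>0$, and Lipschitz in $t$. It therefore tends to zero. Since $\gamma(\omega)>0$ and $\sigma$ is faithful, every weak limit point of $A_t$ commutes with every $Q_\alpha(\omega)$, $\omega\neq0$. By Theorem 1 it lies in $\cK$.

The numbers $\tr(a\sigma A_t)$, $a\in\cK$, are constant, so the only limit point is $\Pi A$. Consequently
\[
\tr(\rho A_t)\longrightarrow\tr(\rho\,\Pi A)=\tr(b\sigma\,\Pi A)=\tr(b\sigma A).
\]
Thus $b\sigma$ is a density matrix, and it is the weak limit of the evolved state. Weak convergence of density matrices to a density matrix implies convergence in trace norm, as one sees by compressing to finitely many levels that carry almost all of the limiting weight.

If $\rho$ is supported on finitely many levels, then $\rho\leq C\sigma$ for some constant $C$, and so $\rho_t\leq C\sigma$ for all $t$. This controls the high-energy tail and gives the convergence of $U$. When $\tr e^{-\beta H}<\infty$ for all $\beta>0$, the entropy is trace-norm continuous on states of bounded mean energy \cite{Winter}. This gives the convergence of $S$. Finally, $\beta(U-TS)$ is, up to a constant, the entropy of $\rho_t$ relative to $\sigma$, which no completely positive trace-preserving map can increase \cite{Lindblad}. \hfill$\Box$\medskip

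Call the range of a minimal projection $p$ of $\cK$ a sector. For any state within a sector, Theorem 2 gives
\begin{equation}
\rho_t\longrightarrow\frac{p\,e^{-\beta H}}{\tr(p\,e^{-\beta H})} .
\end{equation}
A pure state thus acquires the full canonical entropy of its sector, and microstates of equal energy become equally probable. For identical spinless bosons or fermions in a vessel with $\Omega\neq-\Omega$, the whole physical Hilbert space is one sector. In a symmetric vessel one must also specify the parities allowed by $K$. Spin, which enters neither $H$ nor the coupling, is simply conserved.

We can also answer the question about the tree of states, at the level of golden-rule transitions. Choose any orthonormal eigenbasis of a sector. Join two of its vectors if their energies differ and some $Q_\alpha$ has a nonzero matrix element between them. The projection onto a connected component commutes with all the $Q_\alpha(\omega)$, $\omega\neq0$. It therefore lies in $\cK$, and equals $p$. So the graph is always connected, even for an ideal gas or in the presence of arbitrarily strong disorder.

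Both the universality of the coupling and the walls matter. No such theorem holds for the electric dipole coupling, which misses a noninteracting neutral particle altogether. Without walls it fails for gravitation too. For equal masses in a harmonic trap filling all of space, the whole group $O(N)$, acting on the particle labels, commutes with $H$ and the $Q_\alpha$. This symmetry is familiar from the symplectic model of nuclei \cite{RR}. By Theorem 1, any vessel, however large, reduces it to the finite group $K$.

It remains to estimate the strength of the effect. Let $\sigma'=b\sigma$ be any of the equilibrium states above. Let $\Gamma=\tr(\sigma'R)$ be the mean number of gravitons emitted or absorbed per unit time, and let $J=\sum_am_a|x_a|^2$. The weakness of graviton absorption, and the use of sum rules to bound it, are well known \cite{Absorb}. In our setting they give an explicit inequality. We restore $\hbar$ in the statement.

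\medskip\noindent{\bf Theorem 3.} {\it For every potential $V$ as above,
\begin{equation}\label{rate}
\Gamma\leq\frac{16\,G}{c^5}\Bigl(\frac{k_BT}{\hbar}\Bigr)^4\tr(\sigma'J).
\end{equation}
In the state $\sigma'$, two measurements of the energy separated by a time $t$ disagree with probability at most $\Gamma t$.}\medskip

To prove this, put $w(\omega)=\sum_\alpha\tr\bigl(\sigma'Q_\alpha(\omega)^*Q_\alpha(\omega)\bigr)$. Then $w(\omega)=e^{-\beta\omega}w(-\omega)$, and hence $\Gamma=2\sum_{\omega>0}\gamma(-\omega)w(-\omega)$. By rotation invariance $\sum_\alpha q_\alpha^2$ is $5/3$ times the identity. So (\ref{sum}) at $\mu=0$ gives
\[
\sum_{\omega>0}\omega\,(1-e^{-\beta\omega})\,w(-\omega)=\tfrac{10}{3}\tr(\sigma'J).
\]
For $u>0$ we have $\sinh u\geq u+u^3/6\geq2u^2/\sqrt6$. Therefore, for $\omega>0$,
\[
\frac{\gamma(-\omega)}{\omega(1-e^{-\beta\omega})}\leq\frac{2G}{5c^5}\,\frac{\omega^4}{4\sinh^2(\beta\omega/2)}\leq\frac{12\,G}{5c^5\beta^4},
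\]
and (\ref{rate}) follows.

Next let $\tau_t$ be the evolution of $P_E\sigma'$. Then $0\leq\tau_t\leq\sigma'$, and $P_E$ commutes with $H$, $\Lambda$ and $R$. Dropping the positive gain term in (\ref{master}), we find
\[
\frac{d}{dt}\tr(P_E\tau_t)\geq-\tr(RP_E\tau_t)\geq-\tr(RP_E\sigma').
\]
Integrating in time and summing over $E$ proves the second assertion. \hfill$\Box$\medskip

The sample considered in \cite{BHS} has a volume of $1\,{\rm cm}^3$ and a temperature of $1\,$K. Take it to be a centred cube of mass $10\,$g, with the background at the same temperature. Then $J\leq7.5\times10^{-7}\,{\rm kg\,m^2}$, and (\ref{rate}) gives
\[
\Gamma<10^{-13}\,{\rm s}^{-1},\qquad \hbar\Gamma\lesssim10^{-47}\,{\rm J}.
\]
The smaller of the two estimates in \cite{BHS}, which rest on a Planck-scale modification of the dynamics, is $10^{-32}\,$J. The level spacing quoted there is $10^{-40}\,$J. The quadrupole coupling falls far short of both. Under this coupling alone, a typical energy level survives for times of order $10^5$ years or more, whatever the material.

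The scope of these results is limited in three ways. First, Theorem 1 is exact, but Theorems 2 and 3 concern the weak-coupling model (\ref{master}) for a fixed finite system. They take the thermal state of the background as given. Second, the quadrupole term describes gravitation accurately only for wavelengths longer than the vessel, whereas Theorem 1 uses its matrix elements at all frequencies. Any two eigenstates of a sector are joined by a finite chain of transitions, but we do not bound the frequencies in that chain. Higher multipoles are not included in (\ref{rate}). Third, we obtain no lower bound on the speed of relaxation.

In conclusion, the qualitative proposal of \cite{BHS} holds in this model. No choice of forces can hide any part of an enclosed system from the gravitational background, apart from its permutation and reflection symmetries. The background alone therefore leads to equal probabilities and to the thermodynamic entropy. It does so much too slowly to account for the equilibration seen in the laboratory.

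\begin{thebibliography}{99}
\bibitem{BHS} E. Ben-Jacob, Z. Hermon and A. Shnirman, {\it Entropy Revisited: The Plausible Role of Gravitation}, arXiv preprint (May 1999).
\bibitem{Kay} B. S. Kay, {\it Entropy Defined, Entropy Increase and Decoherence Understood, and Some Black-Hole Puzzles Solved}, arXiv:hep-th/9802172.
\bibitem{Master} C. Anastopoulos and B. L. Hu, Class. Quantum Grav. {\bf 30}, 165007 (2013); M. P. Blencowe, Phys. Rev. Lett. {\bf 111}, 021302 (2013); T. Oniga and C. H.-T. Wang, arXiv:1612.01097.
\bibitem{TMB} M. Toro\v{s}, A. Mazumdar and S. Bose, {\it Loss of coherence and coherence protection from a graviton bath}, arXiv:2008.08609.
\bibitem{AGB} O. Angeli, A. Gundhi and A. Bassi, {\it Master equation for systems interacting with linearized gravity}, arXiv:2608.06121.
\bibitem{SF} H. Spohn, Lett. Math. Phys. {\bf 2}, 33 (1977); A. Frigerio, Commun. Math. Phys. {\bf 63}, 269 (1978).
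\bibitem{RTE} V. Jak\v{s}i\'c and C.-A. Pillet, Commun. Math. Phys. {\bf 178}, 627 (1996); V. Bach, J. Fr\"ohlich and I. M. Sigal, J. Math. Phys. {\bf 41}, 3985 (2000); J. Fr\"ohlich and M. Merkli, arXiv:math-ph/0410011.
\bibitem{MS} P. Mason and M. Sigalotti, {\it Generic controllability properties for the bilinear Schr\"odinger equation}, arXiv:0911.5650.
\bibitem{BRS} S. Becker, C. Rouz\'e and R. Salzmann, arXiv:2604.15263 and arXiv:2610.06764.
\bibitem{Belishev} M. I. Belishev, arXiv:1004.1646; M. I. Belishev and M. N. Demchenko, {\it Elements of noncommutative geometry in inverse problems on manifolds}, arXiv:1306.3040.
\bibitem{CS} T. Coulhon and A. Sikora, {\it Gaussian heat kernel upper bounds via Phragm\'en--Lindel\"of theorem}, arXiv:math/0609429.
\bibitem{Tataru} D. Tataru, Commun. Partial Differ. Equ. {\bf 20}, 855 (1995). For the global form see C. Laurent and M. L\'eautaud, {\it Lectures on unique continuation for waves}, arXiv:2307.02155.
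\bibitem{Davies} E. B. Davies, Commun. Math. Phys. {\bf 39}, 91 (1974).
\bibitem{Weinberg} S. Weinberg, {\it Gravitation and Cosmology} (Wiley, 1972), Chapter 10.
\bibitem{Winter} A. Winter, Commun. Math. Phys. {\bf 347}, 291 (2016).
\bibitem{Lindblad} G. Lindblad, Commun. Math. Phys. {\bf 40}, 147 (1975).
\bibitem{RR} G. Rosensteel and D. J. Rowe, Phys. Rev. Lett. {\bf 38}, 10 (1977).
\bibitem{Absorb} L. Smolin, Gen. Relativ. Gravit. {\bf 17}, 417 (1985); F. Dyson, Int. J. Mod. Phys. A {\bf 28}, 1330041 (2013).
\end{thebibliography}

\end{document}
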